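\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cont}{\mathrm{C}}
\newcommand{\meas}{\mathrm{M}}
\newcommand{\Lone}{\mathrm{L}^1}
\newcommand{\vlat}[1]{\mathrm{#1}}
\newcommand{\ocd}[1]{{#1}^\sim_{\mathrm n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\B}{\mathfrak{B}}

\begin{document}

\title[A bidual $\cont(X)$ which is not an order bidual]{A bidual space $\cont(X)$ for which $X$ is not a hyper-Stonean envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The bidual of $\cont_0(L)$, for $L$ locally compact, is a space $\cont(X)$, and $X$ is called the hyper-Stonean envelope of $L$. Dales, Dashiell, Lau and Strauss asked whether every $\cont(X)$ which is isometrically the bidual of a Banach space arises in this way. Equivalently, is every dual $\Lone$-space isometric to the space of Radon measures on a locally compact space? We show that the answer is negative as soon as $2^\sigma=\sigma^+$ for one uncountable strong limit cardinal $\sigma$ of countable cofinality. This is the case under the generalised continuum hypothesis, under the proper forcing axiom, if $0^\sharp$ does not exist, and if there is a strongly compact cardinal. The counterexample is an explicit $\ell^\infty$-sum of spaces $\mathrm{L}^\infty(\{0,1\}^\theta)$. It is the bidual of the space of continuous affine functions on a Choquet simplex, but it is not the order bidual of any vector lattice. The obstruction, proved in ZFC, is a bound on the cardinality of an AL-space with an order predual in terms of its atoms and its Maharam types.
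\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Hausdorff space. By the work of Dixmier \cite{Dix} and Grothendieck \cite{Gro}, $\cont(X)$ is isometric to a dual Banach space precisely when $X$ is hyper-Stonean. The predual is then unique, and it is an AL-space. For $\cont(X)$, therefore, being the dual of a Banach space and being the dual of a Banach lattice are the same property. Van Amstel and van der Walt \cite{vAvdW} take this theorem as the point of departure for a study of order preduals. Among their results is a description of the order duals of Archimedean, relatively uniformly complete vector lattices as inverse limits of spaces of Radon measures.

We consider the same question one level higher. If $L$ is locally compact, then $\cont_0(L)^{**}=\cont(\tilde L)$ for a hyper-Stonean space $\tilde L$, the \emph{hyper-Stonean envelope} of $L$; see \cite{DDLS,DLS}, and \cite{dJvdW} for the realcompact version. The following problem is posed by Dales, Lau and Strauss \cite{DLS} and by Dales, Dashiell, Lau and Strauss \cite[Chapter 6]{DDLS}.

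\medskip
\noindent\textbf{Problem.} \emph{Suppose that $\cont(X)$ is isometric to the bidual of a Banach space. Is $X$ the hyper-Stonean envelope of a locally compact space?}
\medskip

Since the predual of $\cont(X)$ is unique, the problem asks whether an AL-space which is isometrically a dual space must be isometric to the space $\meas(L)$ of Radon measures on some $L$. The class of preduals of AL-spaces is much larger than the class of spaces $\cont_0(L)$. In the separable case the difference nevertheless disappears on passing to duals, as Lacey \cite{Lac1} showed; see also \cite{Lac2} and \cite[Chapter 6]{DDLS}.

\begin{thm}[Lacey]
Let $A$ be a separable, infinite dimensional Banach space whose dual is isometric to an AL-space. Then $A^*$ is isometric to $\ell^1$ or to $\meas[0,1]$.
\end{thm}

The answer is also positive when $X$ satisfies the countable chain condition, since a $\sigma$-finite von Neumann algebra which is a bidual is atomic \cite{Chu}.

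Our main result gives a negative answer under a weak assumption on cardinal arithmetic. Let $\D=\{0,1\}$, and give each cube $\D^\theta$ its Haar measure, so that $\Lone(\D^0)=\R$. Let $\sigma$ be an uncountable strong limit cardinal of countable cofinality, for instance $\beth_\omega$, and put $\tau=2^\sigma$. Define the $\ell^1$-sum
\begin{equation}\label{eq:E}
\vlat E_\sigma=\Big(\bigoplus_{\theta<\sigma}\ell^1\big(\tau,\Lone(\D^\theta)\big)\Big)\oplus\ell^1\big(2^\tau,\Lone(\D^\sigma)\big),
\end{equation}
where $\theta$ runs through $0$ and the infinite cardinals below $\sigma$. Let $X_\sigma$ be the hyper-Stonean space with $\vlat E_\sigma^*=\cont(X_\sigma)$.

\begin{thm}\label{thm:main}
For every uncountable strong limit cardinal $\sigma$ of countable cofinality we have the following.
\begin{itemize}
\item[(i)] $\vlat E_\sigma$ is not lattice isomorphic to the order dual of a vector lattice, and $\cont(X_\sigma)$ is not lattice isomorphic to the order bidual of a vector lattice. In particular, $X_\sigma$ is not a hyper-Stonean envelope, and $\vlat E_\sigma$ is not isometric to $\meas(L)$ for any locally compact space $L$.
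\item[(ii)] If $2^\sigma=\sigma^+$, then there is a Choquet simplex $S$ such that the space $A(S)$ of continuous affine functions on $S$ has density $\sigma^+$ and, isometrically,
\[
A(S)^*=\vlat E_\sigma,\qquad A(S)^{**}=\cont(X_\sigma).
\]
\end{itemize}
\end{thm}

Under the generalised continuum hypothesis one may take $\sigma=\aleph_\omega$, so a positive answer cannot be proved in ZFC, if ZFC is consistent. Much more is true, because only a single instance of the singular cardinal hypothesis is needed. Such an instance is available if $0^\sharp$ does not exist, if there is a strongly compact cardinal, and under the proper forcing axiom. We do not know whether there is a counterexample in ZFC alone.

Part (i) comes from the next theorem, which needs no additional axioms. We write $\cc=2^{\aleph_0}$.

\begin{thm}\label{thm:bound}
Let $\sigma>\cc$ and $\kappa\geq 2$ be cardinals. Let $\vlat E$ be an AL-space with at most $\kappa$ atoms of norm one, all of whose order intervals have norm density at most $\sigma$. If $\vlat E$ is lattice isomorphic to the order dual of a vector lattice, then $|\vlat E|\leq\kappa^\sigma$.
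\end{thm}

The proofs draw on several earlier ideas. Compact spaces which have few points in comparison with their measures were constructed, under additional axioms, by Haydon \cite{Hay} and by Fremlin and Plebanek \cite{FP}. Such constructions rest on a long sequence of sets of positive measure which every point eventually leaves; see \cite{DP} for the role of the assumption $2^\sigma=\sigma^+$. We show that a compact space can have more than $|K|^\sigma$ Radon measures, where $|K|$ is its cardinality, only if one of them has Maharam type above $\sigma$. For this we apply the free set theorem to countable supports in a measure algebra, in the tradition of Argyros \cite{Arg} and Plebanek \cite{Ple}. We then show that simplices escape this restriction. As in the example of Bishop and de Leeuw \cite{BdL}, we turn points into averages of other points. The new ingredient is a version of that device which yields long, almost increasing families of continuous functions (Proposition \ref{prop:block}).

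Section \ref{sec:prelim} fixes notation, and Theorem \ref{thm:bound} is proved in Section \ref{sec:bound}. The almost increasing families are constructed in Section \ref{sec:families} and are used in Section \ref{sec:dual} to build a dual AL-space. Section \ref{sec:appl} contains the proof of Theorem \ref{thm:main} and its consequences for von Neumann algebras and simplices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vector lattices}

Scalars are real, except in Corollary \ref{cor:vN}, and our terminology is that of \cite{AB,Zaa}. The order dual and the order continuous dual of a vector lattice $\vlat F$ are written $\vlat F^\sim$ and $\ocd{\vlat F}$. The evaluation map $\vlat F\to\vlat F^{\sim\sim}$ is a lattice homomorphism. Order duals and AL-spaces are \emph{perfect}, that is, canonically isomorphic to their order continuous biduals. If $\vlat E$ is an AL-space, then $\vlat E^*=\vlat E^\sim=\ocd{\vlat E}$, and this is a space $\cont(X)$.

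An \emph{atom} is an element $a>0$ such that $[0,a]$ consists of multiples of $a$. Every non-zero real valued lattice homomorphism on $\vlat F$ is an atom of $\vlat F^\sim$.

By the theorems of Kakutani and Maharam, every AL-space is isometrically lattice isomorphic to an $\ell^1$-sum of spaces $\Lone(\D^\theta)$, each $\theta$ being $0$ or infinite \cite{Lac2}. We call this a \emph{Maharam decomposition}, and $\theta$ the \emph{type} of the summand.

\subsection{Measures on compact spaces}

Compact spaces are Hausdorff and measures on them are Radon. In particular, for a positive measure an arbitrary union of open null sets is null. We say that $\mu\in\meas(K)^+$ has \emph{type at most $\sigma$}, for an infinite cardinal $\sigma$, if $\Lone(\mu)$ has density at most $\sigma$. By Maharam's theorem, the measure algebra of a probability measure of type at most $\sigma$ has a measure preserving embedding into that of $\D^\sigma$ \cite[\S332]{Fre}.

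A \emph{partial symmetry} of a compact space $K$ is a homeomorphism $\gamma$ of an open set $U_\gamma\subseteq K$ onto itself. We extend $\gamma$ by the identity to a Borel bijection of $K$. Let $\Gamma$ be a set of partial symmetries. A measure, a Borel function or a Borel set is \emph{$\Gamma$-invariant} if it is preserved by every $\gamma\in\Gamma$. The space of $\Gamma$-invariant measures is denoted $\meas(K,\Gamma)$.

\begin{lem}\label{lem:inv}
$\meas(K,\Gamma)$ is a weak$^*$ closed sublattice of $\meas(K)$. If $\nu\in\meas(K,\Gamma)$ and $g$ is a bounded $\Gamma$-invariant Borel function, then $g\nu\in\meas(K,\Gamma)$.
\end{lem}

\begin{proof}
A measure $\nu$ is preserved by $\gamma$ if and only if $\int f\circ\gamma\,d\nu=\int f\,d\nu$ for all $f\in\cont_0(U_\gamma)\subseteq\cont(K)$. As $f\circ\gamma\in\cont_0(U_\gamma)$, this condition is weak$^*$ closed. Taking the image under $\gamma$ commutes with the modulus and with multiplication by $g$, which gives the remaining claims.
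\end{proof}

A partial symmetry of one factor of a product of compact spaces is also regarded as a partial symmetry of the product, acting on that coordinate alone. If a measure on the product is invariant, so is its marginal on that factor.

For a cardinal $\rho$, we call $\nu\in\meas(K,\Gamma)^+$ \emph{$\rho$-thin} if the $\Gamma$-invariant Borel sets fall into at most $\rho$ classes modulo $\nu$-null sets. Ergodic measures are the basic example.

\subsection{Free sets}

We use the free set theorem \cite{Haj} in the following form. Let $\rho<\tau$ be infinite cardinals, and for each $\xi<\tau$ let $\Phi(\xi)\subseteq\tau\setminus\{\xi\}$ have cardinality less than $\rho$. Then there is a set $\Xi\subseteq\tau$ of cardinality $\tau$ such that $\eta\notin\Phi(\xi)$ for all $\xi,\eta\in\Xi$.

\section{The size of an order dual}\label{sec:bound}

In this section $\sigma$ is an arbitrary cardinal greater than $\cc$.

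\subsection{Spaces of Radon measures}

The conclusion of the next result is the analogue, for $\sigma$, of the notion of a countably determined measure \cite{Pol}.

\begin{prop}\label{prop:determined}
Let $K$ be a compact space on which every positive measure has type at most $\sigma$, and let $\mu$ be a probability measure on $K$. There is a family $\mathcal D$ of at most $\sigma$ closed sets such that, for every open $U\subseteq K$,
\[
\mu(U)=\sup\{\mu(D): D\in\mathcal D,\ D\subseteq U\}.
\]
\end{prop}

\begin{proof}
Let $(\B,\lambda)$ be the measure algebra of $\D^\sigma$. Fix a measure preserving embedding of the measure algebra of $\mu$ into $\B$, and write $[B]$ for the image of a Borel set $B$. For $J\subseteq\sigma$ let $\B_J$ be the subalgebra of elements determined by the coordinates in $J$. Every element of $\B$ lies in some $\B_J$ with $J$ countable, and $|\B_J|\leq\cc$ for such $J$.

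Let $\mathcal J$ be a family of countable subsets of $\sigma$ which contains $\emptyset$ and is closed under finite unions. Put $\B[\mathcal J]=\bigcup_{J\in\mathcal J}\B_J$ and, for open $V\subseteq K$,
\[
i_{\mathcal J}(V)=\sup\{b\in\B[\mathcal J]: b\leq[V]\}.
\]
We claim that there is such a family with $|\mathcal J|\leq\sigma$ and $i_{\mathcal J}(V)=[V]$ for all open $V$.

The claim implies the proposition. Indeed, for $b\in\B[\mathcal J]$ let $D_b$ be the complement of the union of all open sets $V$ with $b\wedge[V]=0$. There are at most $\sigma$ sets $D_b$, and $b\leq[D_b]$ because $\mu$ is Radon. If $V$ is open and $b\leq[V]$, then $D_b\subseteq\overline V$. The elements $b\leq[V]$ of $\B[\mathcal J]$ form an upward directed set, so the supremum of their measures is $\mu(V)$. Finally, $\mu(U)$ is the supremum of $\mu(V)$ over the open sets $V$ with $\overline V\subseteq U$.

Suppose that the claim is false. We shall construct a measure on $K$ whose type exceeds $\sigma$.

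\smallskip\noindent\emph{Step 1: a free set.}
By recursion on $\xi<\sigma^+$ we choose disjoint closed sets $C_\xi^0,C_\xi^1\subseteq K$, a non-zero $r_\xi\in\B$ and a countable $J_\xi\subseteq\sigma$. Let $\mathcal J_\xi$ consist of the finite unions, including the empty one, of the sets $J_\eta$ with $\eta<\xi$. There is an open set $V_\xi$ with $i_{\mathcal J_\xi}(V_\xi)\neq[V_\xi]$. Choose a compact set $C_\xi^1\subseteq V_\xi$ with
\[
r_\xi=[C^1_\xi]\setminus i_{\mathcal J_\xi}(V_\xi)\neq0,
\]
put $C^0_\xi=K\setminus V_\xi$, and choose $J_\xi$ so that $[C^0_\xi],[C^1_\xi]\in\B_{J_\xi}$.

Let $\Phi(\xi)$ be the set of all $\eta\neq\xi$ such that $J_\xi\cap J_\eta$ is not contained in a member of $\mathcal J_\eta$. If $\eta<\eta'$ and $J_\xi\cap J_\eta=J_\xi\cap J_{\eta'}$, then $J_\xi\cap J_{\eta'}\subseteq J_\eta\in\mathcal J_{\eta'}$, so $\eta'\notin\Phi(\xi)$. Thus $\eta\mapsto J_\xi\cap J_\eta$ is injective on $\Phi(\xi)$, and $|\Phi(\xi)|\leq\cc$. Since $\cc^+<\sigma^+$, there is a free set $\Xi$ for $\Phi$ of cardinality $\sigma^+$.

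\smallskip\noindent\emph{Step 2: independence.}
Let $e\subseteq\Xi$ be finite, with $r=\bigwedge_{\eta\in e}r_\eta\neq0$. We show that
\begin{equation}\label{eq:indep}
\bigcap_{\eta\in e}C_\eta^{\varepsilon(\eta)}\neq\emptyset\quad\text{for every }\varepsilon\in\D^e.
\end{equation}
Let $J$ be the union of the sets $J_\xi\cap J_\eta$ over distinct $\xi,\eta\in e$. Let $f^i_\eta$ be the conditional expectation, given $\B_J$, of the indicator of $[C^i_\eta]$. It depends only on the coordinates in
\[
J\cap J_\eta=\bigcup_{\xi\in e\setminus\{\eta\}}J_\xi\cap J_\eta,
\]
and this set is contained in a member of $\mathcal J_\eta$ because $\Xi$ is free. Hence the event $\{f^0_\eta=0\}$ belongs to $\B[\mathcal J_\eta]$. It lies below $[V_\eta]$, so it is disjoint from $r_\eta$. The event $\{f^1_\eta=0\}$ is disjoint from $[C^1_\eta]$, and hence also from $r_\eta$. All the functions $f^i_\eta$ are therefore strictly positive almost everywhere on $r$. The sets $J_\eta\setminus J$, $\eta\in e$, are pairwise disjoint, so Fubini's theorem gives
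\[
\mu\Big(\bigcap_{\eta\in e}C_\eta^{\varepsilon(\eta)}\Big)=\int\prod_{\eta\in e}f_\eta^{\varepsilon(\eta)}\,d\lambda>0.
\]

\smallskip\noindent\emph{Step 3: a measure of large type.}
Let $d\subseteq\Xi$ be finite. For $e\subseteq d$ put
\[
a_e=\bigwedge_{\eta\in e}r_\eta\setminus\bigvee_{\eta\in d\setminus e}r_\eta.
\]
Whenever $a_e\neq0$ and $\varepsilon\in\D^e$, choose a point $x_{e,\varepsilon}$ in the set \eqref{eq:indep}. The probability measure
\[
\nu_d=\sum_{e\subseteq d,\ a_e\neq0}\lambda(a_e)\,2^{-|e|}\sum_{\varepsilon\in\D^e}\delta_{x_{e,\varepsilon}}
\]
satisfies $\nu_d(C_\xi^1\cap C_\eta^0)\geq\lambda(r_\xi\wedge r_\eta)/4$ for distinct $\xi,\eta\in d$. Let $\nu$ be a weak$^*$ cluster point of the net $(\nu_d)$. As the sets $C^1_\xi\cap C^0_\eta$ are closed,
\begin{equation}\label{eq:sep}
\nu(C^1_\xi\mathbin{\triangle}C^1_\eta)\geq\nu(C^1_\xi\cap C^0_\eta)\geq\lambda(r_\xi\wedge r_\eta)/4\qquad(\xi,\eta\in\Xi,\ \xi\neq\eta).
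\end{equation}
There is $\delta>0$ such that $\lambda(r_\xi)\geq\delta$ for $\sigma^+$ many $\xi\in\Xi$. Since $\nu$ has type at most $\sigma$, there is an infinite set of such indices on which the left side of \eqref{eq:sep} is always less than $\delta^2/8$. For any $n$ of these indices, the Cauchy--Schwarz inequality applied to the sum of the indicators of the $r_\xi$ yields $n^2\delta^2\leq n+n^2\delta^2/2$. This is false for large $n$, and the claim follows.
\end{proof}

\begin{cor}\label{cor:count}
If every positive measure on the compact space $K$ has type at most $\sigma$, then $|\meas(K)|\leq\max(|K|,2)^\sigma$.
\end{cor}

\begin{proof}
It is enough to count probability measures. Given one, say $\mu$, let $\{D_\alpha:\alpha<\sigma\}$ be as in Proposition \ref{prop:determined}. For finite $e\subseteq\sigma$, pick a point in each cell of the partition of $K$ generated by $\{D_\alpha:\alpha\in e\}$, and give it the $\mu$-measure of that cell. This defines a finitely supported probability measure $\mu_e$ with $\mu_e(D_\alpha)=\mu(D_\alpha)$ for $\alpha\in e$. Hence $\liminf_e\mu_e(U)\geq\mu(U)$ for every open $U$, and so $\mu_e\to\mu$ in the weak$^*$ topology. There are at most $\max(|K|,\cc)^\sigma=\max(|K|,2)^\sigma$ nets of finitely supported measures indexed by the finite subsets of $\sigma$.
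\end{proof}

\subsection{AL-spaces with an order predual}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Identify $\vlat E$ with $\vlat F^\sim$, and let $j:\vlat F\to\vlat E^*=\cont(X)$ be the evaluation map. The norm closure $\vlat G$ of $j[\vlat F]$ is a sublattice of $\cont(X)$. The canonical map $R:\vlat E\to\vlat G^*$ is positive and injective. If $0\leq\psi\in\vlat G^*$, then $\psi\circ j\in\vlat E^+$, and $R(\psi\circ j)=\psi$ because the two functionals agree on $j[\vlat F]$. Thus $R$ is a lattice isomorphism between Banach lattices, and hence a homeomorphism. In particular, the order intervals of $\vlat G^*$ have density at most $\sigma$.

Let $K$ be the weak$^*$ compact set of lattice homomorphisms $\vlat G\to\R$ of norm at most one. Its non-zero members are atoms of $\vlat G^*$, so $|K|\leq\max(\kappa,\cc)$. Since $K$ contains the evaluations at the points of $X$, we may regard $\vlat G$ isometrically as a sublattice of $\cont(K)$. By the Hahn--Banach theorem, $|\vlat E|\leq|\meas(K)|$. In view of Corollary \ref{cor:count}, it remains to prove that every $\nu\in\meas(K)^+$ has type at most $\sigma$.

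Let $B$ be the unit ball of $\vlat G$. Define $\varphi\in\vlat G^*$ and $Q:B\to\vlat G^*$ by
\[
\varphi(h)=\int h\,d\nu,\qquad (Qg)(h)=\int gh\,d\nu.
\]
Then $Q[B]\subseteq[-\varphi,\varphi]$, and for $g,h\in B$ we have
\[
\int(g-h)^2\,d\nu=(Qg-Qh)(g-h)\leq2\|Qg-Qh\|.
\]
Hence $B$ has a subset $B_0$ of cardinality at most $\sigma$ which is dense for the norm of $\Lone(\nu)$. Multiplication is continuous for this norm on uniformly bounded sets, and $B$ separates the points of $K$. By the Stone--Weierstrass theorem, the polynomials with rational coefficients in members of $B_0$ are dense in $\Lone(\nu)$.
\end{proof}

\section{Almost increasing families}\label{sec:families}

From now on $\sigma$ is an uncountable strong limit cardinal of countable cofinality. A partially ordered set is \emph{$\rho$-directed} if each of its subsets of cardinality at most $\rho$ has an upper bound.

\subsection{The basic construction}

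We construct continuous functions which have small integral for Haar measure, increase up to a small error when tested against invariant measures, and are eventually equal to one almost everywhere for each thin measure.

\begin{prop}\label{prop:block}
Let $\rho<\sigma$ be an infinite cardinal and $N$ a positive integer. There exist a Cantor cube $K$ of weight less than $\sigma$, a set $\Gamma$ of partial symmetries of $K$ which are restrictions of translations, a $\rho$-directed set $P$ with $|P|<\sigma$, and continuous functions $v_p:K\to[0,1]$, $p\in P$, with the following properties.
\begin{itemize}
\item[(i)] $\int v_p\,dm\leq1/N$ for all $p\in P$, where $m$ is Haar measure.
\item[(ii)] If $p\leq p'$ and $\nu\in\meas(K,\Gamma)^+$, then $\int v_p\,d\nu\leq\int v_{p'}\,d\nu+2\|\nu\|/N$.
\item[(iii)] If $\nu\in\meas(K,\Gamma)^+$ is $\rho$-thin, then there is $p\in P$ such that, for each $p'\geq p$, we have $v_{p'}=1$ $\nu$-almost everywhere.
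\end{itemize}
\end{prop}

\begin{proof}[Construction]
Let $\Omega=\D^\theta$, where $\theta=(2^\rho)^+$. Let $\mathcal Y$ consist of the closures of the subsets of $\Omega$ of cardinality at most $\rho$. Ordered by inclusion, $\mathcal Y$ is $\rho$-directed. Its members are null for Haar measure. Indeed, if $Z\subseteq\Omega$ and $|Z|\leq\rho$, then the map $\alpha\mapsto(y(\alpha))_{y\in Z}$ is constant on an infinite set $J\subseteq\theta$. So $Z$ lies in the closed null set of points which are constant on $J$.

Let $P_0=\{*\}$, and for $k<N$ let
\[
P_{k+1}=P_k\times\mathcal Y^{P_k},
\]
ordered coordinatewise. These sets are $\rho$-directed, and they have cardinality less than $\sigma$ because $\sigma$ is a strong limit. Put $P=P_N$, let $I$ be the disjoint union of $P_0,\dots,P_{N-1}$, and let $K=\Omega^I$.

Define closed subsets of $K$ by $F_*=K$ and, for $(r,Y)\in P_{k+1}$,
\[
F_{(r,Y)}=\{x\in F_r: x_q\in Y(q)\text{ for all }q\in P_k\text{ with }q\geq r\}.
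\]
By induction on $k$, membership of $F_p$, for $p\in P_k$, depends only on the coordinates in $P_0\cup\dots\cup P_{k-1}$, and
\begin{equation}\label{eq:mono}
F_p\subseteq F_{p'}\quad\text{whenever }p\leq p'\text{ in }P_k.
\end{equation}
For $q\in I$ and $a\in\Omega$, let $\gamma_{q,a}$ be the map which adds $a$ to the coordinate $x_q$, restricted to the open set $K\setminus F_q$. It is a partial symmetry, since $F_q$ does not depend on $x_q$. Let $\Gamma$ consist of all the $\gamma_{q,a}$.

An element $p\in P$ determines $p_k\in P_k$ and $Y_k\in\mathcal Y^{P_k}$ through $p_N=p$ and $p_{k+1}=(p_k,Y_k)$. For $k<N$ choose a clopen set $O_{p,k}\subseteq\Omega$ of Haar measure at most $1/N$ which contains the compact null set $Y_k(p_k)$. Define
\[
v_p(x)=\frac1N\sum_{k=0}^{N-1}\one_{O_{p,k}}(x_{p_k}),\qquad
d_p=\frac1N\sum_{k=1}^{N}\one_{F_{p_k}}.
\]
The function $v_p$ is continuous and satisfies (i). If $x\in F_{p_{k+1}}$ then $x_{p_k}\in O_{p,k}$, so $d_p\leq v_p$. Together with \eqref{eq:mono} this gives
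\begin{equation}\label{eq:depth}
d_p\leq d_{p'}\leq v_{p'}\quad\text{whenever }p\leq p'\text{ in }P.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of (ii)]
Let $q\in I$. The image under $x\mapsto x_q$ of the restriction of $\nu$ to $K\setminus F_q$ is translation invariant, so it is a multiple of Haar measure. Taking $q=p_k$, we find that
\[
\nu\{x:x_{p_k}\in O_{p,k}\}\leq\nu(F_{p_k})+\|\nu\|/N.
\]
Averaging over $k=0,\dots,N-1$ and using $\nu(F_{p_0})=\|\nu\|$, we obtain
\[
\int v_p\,d\nu\leq\int d_p\,d\nu+2\|\nu\|/N.
\]
Now apply \eqref{eq:depth}.
\end{proof}

\begin{proof}[Proof of (iii)]
We first check, by induction on $k$, that $F_p$ is $\Gamma$-invariant for each $p\in P_k$. This is clear for $k=0$. Let $(r,Y)\in P_{k+1}$ and $x\in F_{(r,Y)}$, and let $x'=\gamma_{q,a}(x)$, where $x\notin F_q$. By the inductive hypothesis, $x'\in F_r$. Since $x\in F_r\setminus F_q$, it follows from \eqref{eq:mono} that $q$ is not an element of $P_k$ with $q\geq r$. So none of the coordinates constrained by $Y$ has changed, and $x'\in F_{(r,Y)}$. As $\gamma_{q,a}$ is an involution, $F_{(r,Y)}$ is invariant.

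No member of $\Gamma$ changes the coordinate $x_q$ of a point of $F_q$. Consequently
\begin{equation}\label{eq:invsets}
\{x\in F_q:x_q\in B\}\text{ is $\Gamma$-invariant for all $q\in I$ and Borel $B\subseteq\Omega$.}
\end{equation}

Let $\nu$ be $\rho$-thin. It is concentrated on $F_*$. Suppose that it is concentrated on $F_r$, where $r\in P_k$ and $k<N$. For $q\geq r$ in $P_k$, let $\nu_q$ be the image of $\nu$ under $x\mapsto x_q$, and let $Y(q)$ be the support of $\nu_q$. As $\nu$ is concentrated on $F_q$, it follows from \eqref{eq:invsets} that the measure algebra of $\nu_q$ has at most $\rho$ elements. For each non-zero element, choose a point in the support of the corresponding restriction of $\nu_q$. The closure of every open set meeting $Y(q)$ contains one of these points, so they are dense in $Y(q)$. Hence $Y(q)\in\mathcal Y$.

Put $Y(q)=\emptyset$ for the remaining $q\in P_k$. The complement of $F_{(r,Y)}$ is a union of open $\nu$-null sets, so $\nu$ is concentrated on $F_{(r,Y)}$. After $N$ steps we reach $p\in P$ such that $\nu$ is concentrated on $F_p$. On this set $d_p=1$, and \eqref{eq:depth} completes the proof.
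\end{proof}

\subsection{A family of length $\sigma^+$}\label{subsec:tower}

In the rest of this section and in Section \ref{sec:dual} we assume that
\[
\tau=2^\sigma=\sigma^+.
\]
Choose infinite cardinals $\rho_1<\rho_2<\cdots$ with supremum $\sigma$. For $n\in\N=\{1,2,\dots\}$ let $K_n$, $\Gamma_n$, $P^{(n)}$ and $(v^{(n)}_p)$ be given by Proposition \ref{prop:block} for $\rho=\rho_n$ and $N=2^{n+1}$. From here on,
\[
K=\prod_{n\in\N}K_n,\qquad\Gamma=\bigcup_{n\in\N}\Gamma_n,
\]
with $\Gamma_n$ acting on the $n$th coordinate. The Cantor cube $K$ has weight at most $\sigma$, and its Haar measure $m$ is $\Gamma$-invariant.

The set $\prod_nP^{(n)}$ has cardinality at most $2^\sigma$, so it can be listed as $\{g_\xi:0<\xi<\tau\}$. Choose $h_\xi\in\prod_nP^{(n)}$, for $0<\xi<\tau$, so that $h_\xi\geq g_\xi$ and
\begin{equation}\label{eq:scale}
h_\eta(n)\leq h_\xi(n)\text{ for all but finitely many $n$, whenever }0<\eta<\xi.
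\end{equation}
This is done by recursion. Since $|\xi|\leq\sigma$, the set of earlier indices is an increasing union of sets $I_n$ with $|I_n|\leq\rho_n$. We let $h_\xi(n)$ be an upper bound for $g_\xi(n)$ and all $h_\eta(n)$, $\eta\in I_n$.

For $x\in K$ put $v_{0,n}(x)=0$, and $v_{\xi,n}(x)=v^{(n)}_{h_\xi(n)}(x_n)$ if $0<\xi<\tau$. For $\xi<\tau$ and $k\leq l$ in $\N$ define
\[
\pi_{\xi,k,l}=\prod_{k\leq n<l}(1-v_{\xi,n}),\qquad
u_{\xi,k}=\prod_{n\geq k}(1-v_{\xi,n}),
\]
and let
\[
H_\xi=\Big\{x\in K:\sum_nv_{\xi,n}(x)<\infty\Big\}.
\]
The functions $\pi_{\xi,k,l}$ are continuous, $u_{\xi,k}=\pi_{\xi,k,l}\,u_{\xi,l}$, and $u_{\xi,k}$ increases pointwise to $\one_{H_\xi}$ as $k\to\infty$.

\begin{lem}\label{lem:tower}
The sets $H_\xi$ and the functions $u_{\xi,k}$ have the following properties.
\begin{itemize}
\item[(i)] $m(H_\xi)=1$ for all $\xi<\tau$.
\item[(ii)] If $\nu\in\meas(K,\Gamma)^+$ is $\rho$-thin for some $\rho<\sigma$, then $\nu(H_\xi)=0$ for all sufficiently large $\xi<\tau$.
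\item[(iii)] Let $\eta\leq\xi<\tau$, and let $g:K\to[0,1]$ be a continuous function of finitely many of the coordinates $x_n$. There is $k_0$ such that, for all $k\geq k_0$ and all $\nu\in\meas(K,\Gamma)^+$,
\[
\int g\,u_{\xi,k}\,d\nu\leq\int g\,u_{\eta,k}\,d\nu+2^{1-k}\|\nu\|.
\]
\end{itemize}
\end{lem}

\begin{proof}[Proof of (i)]
By Proposition \ref{prop:block} (i), $\sum_nv_{\xi,n}$ is $m$-integrable.
\end{proof}

\begin{proof}[Proof of (ii)]
The preimage in $K$ of a $\Gamma_n$-invariant subset of $K_n$ is $\Gamma$-invariant. So the marginal of $\nu$ on $K_n$ is $\rho_n$-thin once $\rho_n\geq\rho$. Choose $\eta>0$ such that, for each such $n$, the element $g_\eta(n)$ is as in Proposition \ref{prop:block} (iii) for this marginal. If $\xi\geq\eta$, then $h_\xi(n)\geq g_\eta(n)$ for all large $n$. Hence $v_{\xi,n}=1$ $\nu$-almost everywhere for all large $n$, and $\nu(H_\xi)=0$.
\end{proof}

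\begin{proof}[Proof of (iii)]
Since $u_{0,k}=1$, we may assume that $\eta>0$. By \eqref{eq:scale} there is $k_0$ such that, for $n\geq k_0$, we have $h_\eta(n)\leq h_\xi(n)$ and $g$ does not depend on $x_n$. For $k_0\leq k<l$,
\[
g\,(\pi_{\xi,k,l}-\pi_{\eta,k,l})=\sum_{k\leq n<l}G_n\,(v_{\eta,n}-v_{\xi,n}),\quad\text{where }G_n=g\,\pi_{\eta,k,n}\,\pi_{\xi,n+1,l}.
\]
The function $G_n$ takes values in $[0,1]$ and does not depend on $x_n$. By Lemma \ref{lem:inv}, the marginal of $G_n\nu$ on $K_n$ belongs to $\meas(K_n,\Gamma_n)^+$, and its norm is at most $\|\nu\|$. By Proposition \ref{prop:block} (ii), the $n$th term of the sum has $\nu$-integral at most $2^{-n}\|\nu\|$. Add these estimates and let $l\to\infty$.
\end{proof}

\section{A dual AL-space}\label{sec:dual}

We now spread the invariant measures over a binary tree of height $\tau$. A measure will be allowed above level $\xi$ only if it is concentrated on $H_\xi$. Haar measure can then be placed at the top of each of the $2^\tau$ branches, whereas every thin measure is confined to a bounded part of the tree.

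Let $T$ be the set of all functions $t:\alpha\to\D$, where $\alpha\leq\tau$ is an ordinal, and write $|t|=\alpha$. Let $\mathcal N$ consist of the empty function and those $s\in T$ for which $|s|$ is a successor ordinal. Then $\mathcal N$ has cardinality $\tau$. For $s\in\mathcal N$ put $T_s=\{t\in T:s\subseteq t\}$. The map
\[
t\longmapsto\{s\in\mathcal N:s\subseteq t\}
\]
identifies $T$ with the set of non-empty, downward closed chains in $\mathcal N$, which is a closed subset of $\D^{\mathcal N}$. In this way $T$ becomes a compact space. The sets $T_s$ are clopen and separate points, and any two of them are nested or disjoint. Hence the functions $\one_{T_s}\otimes g$, with $s\in\mathcal N$ and $g\in\cont(K)$, span a dense subspace of $\cont(T\times K)$.

\begin{lem}\label{lem:type}
Every $\mu\in\meas(T\times K)^+$ has type at most $\sigma$.
\end{lem}

\begin{proof}
By Ramsey's theorem, every sequence of sets $T_s$ has a subsequence which is disjoint, increasing or decreasing. The corresponding functions $\one_{T_s\times K}$ converge in $\Lone(\mu)$. So $\{\one_{T_s\times K}:s\in\mathcal N\}$ is relatively compact in $\Lone(\mu)$, and hence separable. As $\cont(K)$ has density at most $\sigma$, so has $\Lone(\mu)$.
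\end{proof}

Let $\Gamma$ act on the second factor of $T\times K$, and define
\[
\vlat W=\big\{w\in\meas(T\times K,\Gamma): |w|\big(T_s\times(K\setminus H_{|s|})\big)=0\text{ for all }s\in\mathcal N\big\}.
\]
This is a norm closed ideal in $\meas(T\times K,\Gamma)$, and therefore an AL-space. Let $S_0$ be the set of probability measures in $\vlat W$.

\subsection{Construction of a predual}

For $w\in\meas(T\times K)$ and $s\in\mathcal N$, define $w_s\in\meas(K)$ by $w_s(B)=w(T_s\times B)$. The maps $w\mapsto w_s$ are weak$^*$ continuous, they preserve $\Gamma$-invariance, and together they determine $w$.

Let $\mathcal T$ be the weakest topology on $\vlat W$ which makes the functionals
\begin{equation}\label{eq:functionals}
w\longmapsto\int g\,u_{|s|,k}\,dw_s\qquad(s\in\mathcal N,\ k\in\N,\ g\in\cont(K))
\end{equation}
continuous. If $w\in\vlat W$, then $w_s$ is concentrated on $H_{|s|}$, so $u_{|s|,k}\,w_s\to w_s$ in norm. Thus $\mathcal T$ is a Hausdorff locally convex topology.

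\begin{prop}\label{prop:compact}
$S_0$ is $\mathcal T$-compact.
\end{prop}

\begin{proof}
Let $\mathcal U$ be an ultrafilter on $S_0$. For $s\in\mathcal N$ and $k\in\N$ let
\[
\mu_{s,k}=\lim_{w,\,\mathcal U}u_{|s|,k}\,w_s,
\]
the limit being taken in the weak$^*$ topology of $\meas(K)$. We must find $z\in S_0$ such that $u_{|s|,k}\,z_s=\mu_{s,k}$ for all $s$ and $k$.

\smallskip\noindent\emph{Step 1: the measure at a node.}
Fix $s\in\mathcal N$ and put $\xi=|s|$. Because $\pi_{\xi,k,l}$ is continuous,
\[
\mu_{s,k}=\pi_{\xi,k,l}\,\mu_{s,l}\qquad(k\leq l).
\]
So $(\mu_{s,k})_k$ is an increasing sequence of positive measures of norm at most one, and it converges in norm to some $\nu_s$. Moreover,
\[
\|\pi_{\xi,k,l}\,\nu_s-\mu_{s,k}\|\leq\|\nu_s-\mu_{s,l}\|.
\]
Letting $l\to\infty$ gives the first of the following identities, and letting $k\to\infty$ in that one gives the second:
\begin{equation}\label{eq:node}
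u_{\xi,k}\,\nu_s=\mu_{s,k},\qquad\one_{H_\xi}\nu_s=\nu_s.
\end{equation}
If $n<k$, then $u_{\xi,k}$ does not depend on $x_n$. By Lemma \ref{lem:inv}, each measure $u_{\xi,k}\,w_s$ is then $\Gamma_n$-invariant, and so is $\mu_{s,k}$. It follows that $\nu_s\in\meas(K,\Gamma)$. Since $u_{0,k}=1$, the measure $\nu_\emptyset$ is a probability measure.

\smallskip\noindent\emph{Step 2: comparison of nodes.}
Let $s_1,\dots,s_r\in\mathcal N$ be pairwise incomparable extensions of $s\in\mathcal N$. We show that
\begin{equation}\label{eq:super}
\nu_{s_1}+\dots+\nu_{s_r}\leq\nu_s.
\end{equation}
Let $g:K\to[0,1]$ be a continuous function of finitely many coordinates. For $w\in S_0$ we have $\sum_iw_{s_i}\leq w_s$. By Lemma \ref{lem:tower} (iii), for all sufficiently large $k$ and all $w\in S_0$,
\begin{align*}
\sum_i\int g\,u_{|s_i|,k}\,dw_{s_i}
&\leq\sum_i\Big(\int g\,u_{|s|,k}\,dw_{s_i}+2^{1-k}\|w_{s_i}\|\Big)\\
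&\leq\int g\,u_{|s|,k}\,dw_s+2^{1-k}.
\end{align*}
Take the limit along $\mathcal U$ and then let $k\to\infty$. This gives $\sum_i\int g\,d\nu_{s_i}\leq\int g\,d\nu_s$, and \eqref{eq:super} follows by uniform approximation.

\smallskip\noindent\emph{Step 3: the limit.}
Let $e\subseteq\mathcal N$ be a finite set containing $\emptyset$. For $s\in e$, let $e(s)$ be the set of minimal elements among the proper extensions of $s$ in $e$. Put
\[
z^e=\sum_{s\in e}\delta_s\otimes\Big(\nu_s-\sum_{s'\in e(s)}\nu_{s'}\Big).
\]
This measure is $\Gamma$-invariant, and it is positive by \eqref{eq:super}. For $s\in e$ the sum defining $(z^e)_s$ telescopes to $\nu_s$. In particular, $z^e$ is a probability measure.

Let $z$ be a weak$^*$ cluster point of the net $(z^e)$ in $\meas(T\times K)$. Then $z$ is a $\Gamma$-invariant probability measure, and $z_s=\nu_s$ for all $s\in\mathcal N$. By \eqref{eq:node}, $z\in S_0$ and $\mathcal U$ converges to $z$.
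\end{proof}

The passage from compactness to a predual is the Dixmier--Ng argument \cite{Ng}.

\begin{cor}\label{cor:predual}
Let $A_0$ be the closed linear span in $\vlat W^*$ of the functionals \eqref{eq:functionals}. Then $A_0$ has density at most $\tau$, the canonical map $\vlat W\to A_0^*$ is a surjective isometry, and $S_0$ is weak$^*$ compact in $A_0^*$.
\end{cor}

\begin{proof}
The density estimate holds because $\mathcal N$ and $\cont(K)$ have cardinality at most $\tau$. The canonical map is injective, and on bounded sets $\mathcal T$ agrees with the topology induced by $A_0$. The unit ball of $\vlat W$ is the convex hull of $S_0\cup(-S_0)$. Its image in $A_0^*$ is therefore absolutely convex and weak$^*$ compact. By the definition of the norm of $A_0$, the polar of this image is the unit ball of $A_0$. By the bipolar theorem, the image is the unit ball of $A_0^*$.
\end{proof}

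\subsection{The Maharam decomposition}

\begin{prop}\label{prop:maharam}
In a Maharam decomposition of $\vlat W$,
\begin{itemize}
\item[(i)] every summand has type at most $\sigma$;
\item[(ii)] at most $\tau$ summands have type less than $\sigma$;
\item[(iii)] exactly $2^\tau$ summands have type $\sigma$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of (i)]
For $w\in\vlat W^+$ the order interval $[0,w]$ embeds isometrically in $\Lone(w)$. By Lemma \ref{lem:type} it has density at most $\sigma$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $w>0$ belong to a summand of type less than $\sigma$. Since $\sigma$ is a strong limit, the interval $[0,w]$ of $\vlat W$ has cardinality $\rho<\sigma$. For each $\Gamma$-invariant Borel set $B\subseteq K$, the measure $\one_{T\times B}\,w$ lies in this interval, and it determines $B$ up to a $w_\emptyset$-null set. Hence $w_\emptyset$ is $\rho$-thin. By Lemma \ref{lem:tower} (ii), $w_\emptyset(H_\xi)=0$ for some successor ordinal $\xi<\tau$.

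For every $s$ with $|s|=\xi$, the definition of $\vlat W$ now gives
\[
w(T_s\times K)=w(T_s\times H_\xi)=0.
\]
These sets are open, so $w$ is concentrated on the compact set
\[
Z_\xi=\{t\in T:|t|<\xi\}\times K.
\]
This set has cardinality at most $2^\sigma=\tau$. By Lemma \ref{lem:type} and Corollary \ref{cor:count}, $|\meas(Z_\xi)|\leq\tau^\sigma=\tau$. As there are $\tau$ choices of $\xi$, there are at most $\tau$ possibilities for $w$.
\end{proof}

\begin{proof}[Proof of (iii)]
By Lemma \ref{lem:tower} (i), the $2^\tau$ pairwise disjoint measures $\delta_t\otimes m$, $t\in T$, belong to $\vlat W$. Only countably many of them can have a non-zero component in a given summand. So there are at least $2^\tau$ summands. There are no more, since $|\vlat W|\leq2^\tau$ by Corollary \ref{cor:predual}. The assertion now follows from (i) and (ii).
\end{proof}

\section{Applications}\label{sec:appl}

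\subsection{$\cont(X)$ as a bidual space}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Here $\tau=2^\sigma$, with no further assumption. The space $\vlat E_\sigma$ has $\tau$ atoms of norm one. Each of its elements is supported by countably many summands, so its order intervals have density at most $\sigma$. However,
\[
|\vlat E_\sigma|\geq2^\tau>\tau=\tau^\sigma.
\]
Since $\sigma>\cc$, Theorem \ref{thm:bound} shows that $\vlat E_\sigma$ is not lattice isomorphic to an order dual.

Suppose that $\vlat E_\sigma^*$ is lattice isomorphic to $\vlat F^{\sim\sim}$, and put $\vlat Z=\vlat F^\sim$. The band $\ocd{\vlat Z}$ of $\vlat Z^\sim$ is isomorphic to a projection band in $\vlat E_\sigma^*$. Since $\vlat Z$ is perfect, it is isomorphic to a band in $\ocd{(\vlat E_\sigma^*)}=\vlat E_\sigma$, and hence to an AL-space. Therefore $\ocd{\vlat Z}=\vlat Z^\sim$, and
\[
\vlat F^\sim=\vlat Z\cong\ocd{(\vlat Z^\sim)}\cong\ocd{(\vlat E_\sigma^*)}=\vlat E_\sigma,
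\]
which we have just excluded.

In particular, $X_\sigma$ is not homeomorphic to any $\tilde L$, because $\cont(\tilde L)=\cont_0(L)^{\sim\sim}$. If $\vlat E_\sigma$ were isometric to $\meas(L)$, then $\cont(X_\sigma)$ would be isometric to $\cont(\tilde L)$, and the Banach--Stone theorem would provide such a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
The cube $\D^\sigma$ contains $\tau$ disjoint copies of itself, and each of these contains a copy of $\D^\theta$ for every $\theta\leq\sigma$. So $\meas(\D^\sigma)$ has a Maharam decomposition with at least $\tau$ summands of each type $\theta\leq\sigma$. There are exactly $\tau$ of each, because $|\meas(\D^\sigma)|=\tau$. No larger type occurs, because $\D^\sigma$ has weight $\sigma$. Comparing Proposition \ref{prop:maharam} with \eqref{eq:E}, we obtain an isometric lattice isomorphism
\[
\vlat E_\sigma\cong\vlat W\oplus_1\meas(\D^\sigma).
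\]
By Corollary \ref{cor:predual}, this space is the dual of $A=A_0\oplus_\infty\cont(\D^\sigma)$. The density of $A$ is at most $\sigma^+$, and it exceeds $\sigma$ because $|A^*|>2^\sigma$.

Let $S$ be the set of positive elements of norm one in $A^*$. It is the convex hull of $S_0$ and the probability measures on $\D^\sigma$, so it is weak$^*$ compact. Being a base of a lattice cone, it is a Choquet simplex. The unit ball of $A^*$ is the convex hull of $S\cup(-S)$, so restriction to $S$ embeds $A$ isometrically in $A(S)$. The image separates points. It also contains the constants, since total mass is one of the functionals \eqref{eq:functionals}. Such a subspace is dense in $A(S)$ \cite[Chapter I, \S1]{Alf}, and therefore $A=A(S)$.
\end{proof}

\begin{cor}\label{cor:axioms}
Each of the assumptions below implies that there is a space $\cont(X)$ which is isometrically a bidual, but is not isometric to $\cont_0(L)^{**}$ for any locally compact space $L$.
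\begin{itemize}
\item[(i)] The singular cardinal hypothesis, and in particular the generalised continuum hypothesis.
\item[(ii)] The proper forcing axiom.
\item[(iii)] The non-existence of $0^\sharp$.
\item[(iv)] The existence of a strongly compact cardinal.
\end{itemize}
\end{cor}

\begin{proof}
The singular cardinal hypothesis gives $2^\sigma=\sigma^+$ for every singular strong limit cardinal $\sigma$. It follows from (ii) by a theorem of Viale \cite{Via}, and from (iii) by Jensen's covering theorem \cite[Chapter 18]{Jec}. By a theorem of Solovay it holds above a strongly compact cardinal \cite[Chapter 20]{Jec}. In each case, apply Theorem \ref{thm:main} and the Banach--Stone theorem.
\end{proof}

\subsection{Von Neumann algebras and simplices}

The problem is stated in \cite{DDLS,DLS} for complex scalars, and the same space answers that version.

\begin{cor}\label{cor:vN}
Assume that $2^\sigma=\sigma^+$. The commutative von Neumann algebra $\cont(X_\sigma,\mathbb C)$ is isometric to the bidual of a complex Banach space, but not to the bidual of any C$^*$-algebra.
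\end{cor}

\begin{proof}
Let $A=A(S)$, and give $A\oplus iA$ the norm
\[
\|a+ib\|=\sup_{t\in\R}\|a\cos t-b\sin t\|.
\]
As a real space, this is the space $\mathcal L(\ell^2_2,A)$ of operators from the Euclidean plane to $A$, and multiplication by $i$ is composition with a rotation. By Dean's identity \cite{Dea}, its bidual is canonically isometric to $\mathcal L(\ell^2_2,A^{**})=\cont(X_\sigma,\mathbb C)$.

Suppose that $\cont(X_\sigma,\mathbb C)$ is isometric to $B^{**}$ for a C$^*$-algebra $B$. By Kadison's theorem \cite{Kad}, isometric unital C$^*$-algebras are Jordan $*$-isomorphic. So $B^{**}$ is commutative, and $B=\cont_0(L,\mathbb C)$ for some $L$. Then $X_\sigma$ is homeomorphic to $\tilde L$, contrary to Theorem \ref{thm:main} (i).
\end{proof}

Lacey's theorem shows that a metrisable Choquet simplex is affinely isomorphic to a Bauer simplex, provided that the isomorphism is not required to be continuous. This fails without metrisability.

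\begin{cor}
Assume that $2^\sigma=\sigma^+$. There is a Choquet simplex of weight $\sigma^+$ which admits no affine bijection, continuous or not, onto a Bauer simplex.
\end{cor}

\begin{proof}
Take the simplex $S$ of Theorem \ref{thm:main} (ii). A Bauer simplex is the set of probability measures on a compact space $L$. An affine bijection from $S$ onto this set would extend to a lattice isomorphism from $\vlat E_\sigma$ onto $\meas(L)=\cont(L)^\sim$, which is impossible by Theorem \ref{thm:main} (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alf} E.~M. Alfsen, \emph{Compact convex sets and boundary integrals}, Springer, 1971.

\bibitem{AB} C.~D. Aliprantis and O. Burkinshaw, \emph{Positive operators}, Springer, 2006.

\bibitem{vAvdW} W. van Amstel and J.~H. van der Walt, \emph{Limits of vector lattices}, arXiv preprint, July 2022.

\bibitem{Arg} S.~A. Argyros, \emph{On nonseparable Banach spaces}, Trans. Amer. Math. Soc. \textbf{270} (1982), 193--216.

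\bibitem{BdL} E. Bishop and K. de Leeuw, \emph{The representations of linear functionals by measures on sets of extreme points}, Ann. Inst. Fourier (Grenoble) \textbf{9} (1959), 305--331.

\bibitem{Chu} C.-H. Chu, \emph{von Neumann algebras which are second dual spaces}, Proc. Amer. Math. Soc. \textbf{112} (1991), 999--1000.

\bibitem{DDLS} H.~G. Dales, F.~K. Dashiell, Jr., A.~T.-M. Lau and D. Strauss, \emph{Banach spaces of continuous functions as dual spaces}, Springer, 2016.

\bibitem{DLS} H.~G. Dales, A.~T.-M. Lau and D. Strauss, \emph{Second duals of measure algebras}, Dissertationes Math. \textbf{481} (2012), 1--121.

\bibitem{Dea} D.~W. Dean, \emph{The equation $L(E,X^{**})=L(E,X)^{**}$ and the principle of local reflexivity}, Proc. Amer. Math. Soc. \textbf{40} (1973), 146--148.

\bibitem{Dix} J. Dixmier, \emph{Sur certains espaces consid\'er\'es par M.~H. Stone}, Summa Brasil. Math. \textbf{2} (1951), 151--182.

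\bibitem{DP} M. D\v{z}amonja and G. Plebanek, \emph{Precalibre pairs of measure algebras}, Topology Appl. \textbf{144} (2004), 67--94.

\bibitem{Fre} D.~H. Fremlin, \emph{Measure theory, Volume 3: Measure algebras}, Torres Fremlin, 2002.

\bibitem{FP} D.~H. Fremlin and G. Plebanek, \emph{Large families of mutually singular Radon measures}, Bull. Polish Acad. Sci. Math. \textbf{51} (2003), 169--174.

\bibitem{Gro} A. Grothendieck, \emph{Une caract\'erisation vectorielle-m\'etrique des espaces $L^1$}, Canad. J. Math. \textbf{7} (1955), 552--561.

\bibitem{Haj} A. Hajnal, \emph{Proof of a conjecture of S. Ruziewicz}, Fund. Math. \textbf{50} (1961), 123--128.

\bibitem{Hay} R. Haydon, \emph{On dual $L^1$-spaces and injective bidual Banach spaces}, Israel J. Math. \textbf{31} (1978), 142--152.

\bibitem{Jec} T. Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{dJvdW} M. de Jeu and J.~H. van der Walt, \emph{The order bidual of $\cont(X)$ for a realcompact space}, Quaest. Math. \textbf{47} (2024), suppl.~1, 101--119.

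\bibitem{Kad} R.~V. Kadison, \emph{Isometries of operator algebras}, Ann. of Math. (2) \textbf{54} (1951), 325--338.

\bibitem{Lac1} H.~E. Lacey, \emph{A note concerning $A^*=L_1(\mu)$}, Proc. Amer. Math. Soc. \textbf{29} (1971), 525--528.

\bibitem{Lac2} H.~E. Lacey, \emph{The isometric theory of classical Banach spaces}, Springer, 1974.

\bibitem{Ng} K.-F. Ng, \emph{On a theorem of Dixmier}, Math. Scand. \textbf{29} (1971), 279--280.

\bibitem{Ple} G. Plebanek, \emph{Nonseparable Radon measures and small compact spaces}, Fund. Math. \textbf{153} (1997), 25--40.

\bibitem{Pol} R. Pol, \emph{Note on the spaces $P(S)$ of regular probability measures whose topology is determined by countable subsets}, Pacific J. Math. \textbf{100} (1982), 185--201.

\bibitem{Via} M. Viale, \emph{The proper forcing axiom and the singular cardinal hypothesis}, J. Symbolic Logic \textbf{71} (2006), 473--479.

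\bibitem{Zaa} A.~C. Zaanen, \emph{Riesz spaces II}, North-Holland, 1983.

\end{thebibliography}

\end{document}
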